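\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\T{\mathcal T}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Blow-up for constrained parabolic equations]{Finite-Time Blow-up for $L^2$-norm Preserving Nonlinear Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the focusing nonlinear heat equation constrained to a sphere of $L^2$, for all mass-critical and mass-supercritical powers that are subcritical in $H^1$.
On the Euclidean space and on bounded convex domains, we prove that a solution blows up in finite time if and only if its energy becomes negative. No symmetry, sign or decay is required of the initial datum. This answers a question of Antonelli, Cannarsa and Shakarov.
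We also obtain the sharp dichotomy below the ground state, and a blow-up criterion on general bounded domains.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the formation of singularities for the nonlocal parabolic problem
\begin{equation}\label{eq:heat}
\begin{cases}
\partial_t u=\Delta u+g|u|^{2\sigma}u+\mu[u]u,\\
u_{|\partial\Omega}=0,\\
u(0)=u_0\in H^1_0(\Omega)\setminus\{0\},
\end{cases}
\qquad
\mu[u]=\frac{\|\nabla u\|_2^2-g\|u\|_{2\sigma+2}^{2\sigma+2}}{\|u\|_2^2}.
\end{equation}
The unknown $u$ is real valued, $\|\cdot\|_q$ is the norm of $L^q$, and $0<\sigma<\frac2{(d-2)^+}$. Throughout, $\Omega$ is either $\R^d$ or a bounded domain of class $C^2$, with outer normal $\nu$. Problem \eqref{eq:heat} is the gradient flow, on a sphere of $L^2$, of the energy
\[
E[u]=\frac12\|\nabla u\|_2^2-\frac g{2\sigma+2}\|u\|_{2\sigma+2}^{2\sigma+2}.
\]
It underlies a standard method for computing ground states of Bose--Einstein condensates \cite{BaDu,BDL}.

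The case $g=0$ was analyzed by Caffarelli and Lin \cite{CaLi}, and the case $g<0$ on closed manifolds by Ma and Cheng \cite{MaCh}. Antonelli, Cannarsa and Shakarov \cite{ACS} developed the $H^1$ theory for both signs of $g$. They proved that all solutions are global if $g\le0$ or $\sigma<\frac2d$. For $g>0$, $\sigma\ge\frac2d$ and $\Omega=\R^d$, their Theorem 1.5 gives an alternative: a solution with negative energy either blows up in finite time, or is global and unbounded in $H^1$. They left open whether finite-time blow-up occurs at all. The classical concavity argument is of no use here, since it shows that the $L^2$-norm diverges. Later works treat convergence to equilibrium for $g<0$, see \cite{BrHu,BaMo} and the references there, or a different norm-preserving flow whose solutions are all global \cite{Sh}. We are not aware of any previous proof of finite-time blow-up for \eqref{eq:heat}, even for radial data.

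Our main result rules out the second alternative and characterizes the solutions that blow up. We denote by $T_{max}$ the maximal time of existence, see Proposition \ref{prp:lwp}. A bounded domain is called star-shaped if, after a translation, $x\cdot\nu\ge0$ on $\partial\Omega$.

\begin{theorem}\label{thm:main}
Let $g>0$ and $\frac2d\le\sigma<\frac2{(d-2)^+}$. Let $\Omega=\R^d$, or let $\Omega$ be bounded, convex if $\sigma=\frac2d$ and star-shaped if $\sigma>\frac2d$. For any solution $u$ to \eqref{eq:heat}, the following are equivalent:
\begin{enumerate}[(i)]
\item $T_{max}<\infty$, and thus $\|\nabla u(t)\|_2\to\infty$ as $t\to T_{max}$;
\item $E[u(t)]<0$ for some $t\in[0,T_{max})$;
\item $E[u(t)]\to-\infty$ as $t\to T_{max}$.
\end{enumerate}
In particular, every $u_0$ with $E[u_0]<0$ leads to finite-time blow-up.
\end{theorem}

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^{2\sigma+1}=0$ in $\R^d$. If $g=1$, $\sigma=\frac2d$ and $\Omega=\R^d$, Theorem \ref{thm:main} and the sharp Gagliardo--Nirenberg inequality \cite{We} identify the critical mass. All solutions with $\|u_0\|_2\le\|Q\|_2$ are global, while $u_0=aQ$ blows up in finite time for every $a>1$. For larger powers, the next theorem shows that the condition for global existence found in \cite[Theorem 1.4]{ACS} is sharp.

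\begin{theorem}\label{thm:threshold}
Let $g=1$, $\frac2d<\sigma<\frac2{(d-2)^+}$ and $\alpha=\frac{2-(d-2)\sigma}{d\sigma-2}$. Let $\Omega$ be $\R^d$ or a star-shaped bounded domain, and suppose that $E[u_0]\|u_0\|_2^{2\alpha}<E[Q]\|Q\|_2^{2\alpha}$. Then
\[
T_{max}<\infty\quad\Longleftrightarrow\quad\|\nabla u_0\|_2\|u_0\|_2^{\alpha}>\|\nabla Q\|_2\|Q\|_2^{\alpha}.
\]
\end{theorem}

Some assumption on $\Omega$ is needed in Theorem \ref{thm:main}, see Remark \ref{rem:annulus}. It can be removed if the energy is negative enough.

\begin{theorem}\label{thm:domain}
Let $g>0$, $\frac2d<\sigma<\frac2{(d-2)^+}$ and $(d-1)\sigma\ne2$. Let $\Omega$ be any bounded domain of class $C^2$. There exists $E_*=E_*(d,\sigma,g,\Omega,\|u_0\|_2)$ such that $T_{max}<\infty$ if and only if $E[u(t)]\le-E_*$ for some $t\in[0,T_{max})$.
\end{theorem}

Let us describe the proof. As $\frac d{dt}E=-\|\partial_tu\|_2^2$, we look for a lower bound on $\|\partial_tu\|_2^2$ that is superlinear in $|E|$. Set
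\[
m=d-\frac2\sigma\in[0,2),\qquad\omega=-\mu[u].
\]
If $E<0$ and $\partial_tu$ is small, then $u$ is concentrated on $O(\omega^{m/2})$ balls of radius $\omega^{-1/2}$, hence on a set of ``dimension'' at most $m$. For $0<m<1$, a Pohozaev identity localized to this set suffices. For $1\le m<2$ we use the stress tensor of $u$. It is almost divergence-free and, after normalization, its eigenvalues are at most $1$ and its mean trace exceeds $m$. Thus its rank is at least two somewhere, which is incompatible with a dimension smaller than two. The endpoint $m=1$ requires a quantitative form of this argument. For $m=0$ the bound at a fixed time loses a factor $\log\omega$, and we control this loss by following the concentration points in time. The cubic equation falls in these two endpoint cases, with $m=1$ for $d=3$ and $m=0$ for $d=2$.

A similar alternative between blow-up and grow-up is well known for the nonlinear Schr\"odinger equation, which has the same energy. There, finite-time blow-up follows from localized virial identities for radial data \cite{OgTs,HoRo}. Without symmetry or finite variance, it was recently proved by Yang \cite{Ya} for $d=3$, $\sigma=1$, and by Liu and Yang \cite{LiYa} for $d\ge2$, $0<m\le1$. Their virial weights are built from the solution one coordinate at a time, and the field in Lemma \ref{lem:first} is an elementary relative of these weights. The principle that the rank of a divergence-free tensor bounds from below the dimension of the set carrying it goes back to the theory of varifolds, see \cite{ADHR} for a general statement. The heat semigroup was applied to questions of this kind by Stolyarov \cite{St} and by De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR}. We need an explicit rate, and Section \ref{sec:tensor} proves it without using those results. Finally, the implication from (i) to (iii) adapts the bootstrap of Cazenave--Lions \cite{CaLions} and Quittner \cite{Qu}.

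The paper has three further sections. Section \ref{sec:prel} contains the local theory, the Pohozaev identity and the concentration estimate. Section \ref{sec:tensor} is devoted to tensors with small divergence and is independent of \eqref{eq:heat}. The three theorems are proved in Section \ref{sec:blow}.

\section{Preliminaries}\label{sec:prel}

\subsection{Local well-posedness}

On $\R^d$ with $d\ge5$, Theorem 1.1 of \cite{ACS} leaves out a range of powers. The usual smoothing argument for semilinear heat equations covers all of them.

\begin{prop}\label{prp:lwp}
Let $g\in\R$ and $0<\sigma<\frac2{(d-2)^+}$. Problem \eqref{eq:heat} has a unique maximal mild solution $u\in C([0,T_{max}),H^1_0)$. It belongs to $C^1((0,T_{max}),L^2)\cap C((0,T_{max}),H^2)$ and satisfies
\begin{equation}\label{eq:diss}
\|u(t)\|_2=\|u_0\|_2,\qquad\frac d{dt}E[u(t)]=-\|\partial_tu(t)\|_2^2.
\end{equation}
If $T_{max}<\infty$, then $\|\nabla u(t)\|_2\to\infty$ as $t\to T_{max}$.
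\end{prop}

\begin{proof}
Let $r=\frac{2\sigma+2}{2\sigma+1}$. On $\{\|v\|_{H^1}\le R,\ \|v\|_2\ge R^{-1}\}$, the maps $v\mapsto|v|^{2\sigma}v$ and $v\mapsto\mu[v]v$ are bounded and Lipschitz from $H^1_0$ into $L^r$ and $L^2$, respectively. For $t\le1$,
\[
\|e^{t\Delta}\|_{L^2\to H^1_0}\le Ct^{-\frac12},\qquad\|e^{t\Delta}\|_{L^r\to H^1_0}\le Ct^{-\frac12-\frac{d\sigma}{4\sigma+4}},
\]
and both bounds are integrable because $d\sigma<2\sigma+2$. Moreover $\|e^{t\Delta}u_0-u_0\|_2\le\sqrt t\,\|\nabla u_0\|_2$. Hence the Duhamel map is a contraction on the ball of $C([0,T],H^1_0)$ with center $e^{t\Delta}u_0$ and radius $\frac14\|u_0\|_2$, for a time $T$ depending only on $\|u_0\|_2$ and on an upper bound for $\|\nabla u_0\|_2$. The same estimates give uniqueness. The stated regularity and the energy identity hold for every mild solution by parabolic smoothing, see \cite[Proposition 2.2]{ACS}. The norm is conserved since $(\partial_tu,u)=0$, and the blow-up alternative follows.
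\end{proof}

\subsection{A Pohozaev identity}

From now on $\frac2d\le\sigma<\frac2{(d-2)^+}$. We take $g=1$, which amounts to replacing $u$ with $g^{1/(2\sigma)}u$. We fix $M>0$ and consider functions $u\in H^2\cap H^1_0(\Omega)$ with $\|u\|_2^2=M$, extended by zero outside $\Omega$. Unless otherwise stated, constants and the symbols $\lesssim$, $\sim$ depend only on $d,\sigma,\Omega,M$. We set
\begin{gather*}
\omega=-\mu[u],\qquad f=\Delta u+|u|^{2\sigma}u-\omega u\ \text{ in }\Omega,\qquad P=\|u\|_{2\sigma+2}^{2\sigma+2},\\
\xi=|\nabla u|^2+\omega u^2,\qquad\T_u=\frac\sigma{2\sigma+2}\,\xi I-\nabla u\otimes\nabla u.
\end{gather*}
Thus $\int\xi=P$, $\int uf=0$, and $f=\partial_tu$ along the flow. The functional $K=\|\nabla u\|_2^2-\frac{d\sigma}{2\sigma+2}P$ satisfies
\begin{equation}\label{eq:K}
-K=\int\tr\T_u=\frac{m\sigma}{2\sigma+2}P-2E=\frac{d\sigma-2}2\|\nabla u\|_2^2-d\sigma E.
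\end{equation}
In the rest of this section we assume $K\le0$, which holds whenever $E\le0$. Since $\omega M=P-\|\nabla u\|_2^2$ and $d\sigma<2\sigma+2$, we then have
\begin{equation}\label{eq:size}
0<\omega\sim P,\qquad\|\nabla u\|_2^2+|E|\lesssim\omega,\qquad|\T_u|\lesssim\xi.
\end{equation}
If $m>0$, the Gagliardo--Nirenberg inequality gives $P\lesssim P^{d\sigma/2}$, so that $\omega\gtrsim1$.

\begin{lem}
Let $X$ be a $C^2$ vector field, bounded on $\overline\Omega$ with its first and second derivatives. Then
\begin{multline}\label{eq:poh}
\int\T_u:DX+\frac12\int_{\partial\Omega}|\partial_\nu u|^2X\cdot\nu\\
=\int f\,X\cdot\nabla u+\frac1{2\sigma+2}\int\big(uf\dv X+u\nabla u\cdot\nabla\dv X\big).
\end{multline}
\end{lem}

\begin{proof}
Multiplying $f$ by $X\cdot\nabla u$, we get the Rellich--Pohozaev identity
\[
\int fX\cdot\nabla u=\int\Big(\frac\xi2-\frac{|u|^{2\sigma+2}}{2\sigma+2}\Big)\dv X-\int DX\nabla u\cdot\nabla u+\frac12\int_{\partial\Omega}|\partial_\nu u|^2X\cdot\nu.
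\]
Multiplying $f$ by $\varphi u$, with $\varphi$ bounded and Lipschitz, we get
\begin{equation}\label{eq:nehari}
\int\varphi uf+\int u\nabla u\cdot\nabla\varphi=\int\varphi\big(|u|^{2\sigma+2}-\xi\big).
\end{equation}
Add the two identities, with $\varphi=\dv X/(2\sigma+2)$.
\end{proof}

If $\Omega$ is bounded and $\omega\ge1$, a fixed field with $X\cdot\nu\ge1$ on $\partial\Omega$ yields
\begin{equation}\label{eq:bdry}
\int_{\partial\Omega}|\partial_\nu u|^2\lesssim\omega+\sqrt\omega\,\|f\|_2.
\end{equation}

\subsection{The concentration set}

Let $\ell=\omega^{-1/2}$ and tile $\R^d$ with cubes of side $\ell$. A cube $\mathcal C$ is \emph{active} if
\[
\int_{\mathcal C}|u|^{2\sigma+2}>\tfrac14e^{-\sqrt d/2}\int_{\mathcal C}\xi.
\]
Active cubes exist, because $\int\xi=P$. We form a set $\Gamma$ by picking a point of $\mathcal C\cap\Omega$ for each active cube, and we put $D(x)=\dist(x,\Gamma)/\ell$. The next lemma is an estimate of Agmon type \cite{Ag}.

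\begin{lem}\label{lem:tail}
We have $\#\Gamma\lesssim\omega^{m/2}$ and
\begin{equation}\label{eq:tail}
\int_{\{D\ge R\}}\xi\lesssim\omega e^{-R/2}+\frac{\|f\|_2^2}\omega\qquad\text{for all }R\ge0.
\end{equation}
If $m=0$, then $\int_{\mathcal C}u^2\gtrsim1$ on every active cube.
\end{lem}

\begin{proof}
The Sobolev inequality on the unit cube gives, after rescaling,
\[
\int_{\mathcal C}|u|^{2\sigma+2}\lesssim\Big(\omega^{\frac m2-1}\int_{\mathcal C}\xi\Big)^\sigma\int_{\mathcal C}\xi.
\]
So $\int_{\mathcal C}\xi\gtrsim\omega^{1-m/2}$ on active cubes, which bounds their number. If $m=0$, we also have $\int_{\mathcal C}|u|^{2\sigma+2}\lesssim(\int_{\mathcal C}u^2)^\sigma\int_{\mathcal C}\xi$, and the last claim follows.

Let $\varphi=\exp(\frac12\min\{D,R\})$. On each cube $\varphi$ varies at most by a factor $e^{\sqrt d/2}$, and on active cubes $\varphi\le e^{\sqrt d/2}$. Therefore $\int\varphi|u|^{2\sigma+2}\le CP+\frac14\int\varphi\xi$. Moreover $|u\nabla u\cdot\nabla\varphi|\le\frac14\varphi\xi$ and $|uf|\le\frac14\xi+f^2/\omega$. Then \eqref{eq:nehari} gives $\frac14\int\varphi\xi\le CP+e^{R/2}\|f\|_2^2/\omega$, which implies \eqref{eq:tail}.
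\end{proof}

Suppose now that $X$ satisfies $|DX|\lesssim1$, $|D^2X|\lesssim\sqrt\omega$, and $DX=I$ on $\{D<R\}$. Combining \eqref{eq:K}, \eqref{eq:poh} and \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:virial}
-K+\frac12\int_{\partial\Omega}|\partial_\nu u|^2X\cdot\nu\le C\Big(\|f\|_2\big(1+\||X|\nabla u\|_2\big)+\omega e^{-R/2}+\frac{\|f\|_2^2}\omega\Big).
\end{equation}

\section{Tensors with Small Divergence}\label{sec:tensor}

In this section we work on the torus $\mathbb T^d=\R^d/\mathbb Z^d$. A subscript $\tau$ denotes the action of $e^{\tau\Delta}$, and $|A|$ is the Frobenius norm of a matrix. Given a large parameter $L$, we set
\begin{equation}\label{eq:param}
\eps=\exp(-L^{1/8}),\qquad\tau_0=\eps^{-2}e^{-L},\qquad\tau_1=\eps^3.
\end{equation}

\begin{prop}\label{prp:tensor}
Let $d\ge2$, $1\le m<2$ and $\kappa\ge1$. There exist $L_0$ and $C$, depending only on $d,m,\kappa$, with the following property. Let $L\ge L_0$, let $\rho\ge e^{-L}$ be a probability density on $\mathbb T^d$, and let $\T=\rho I-S$, where $S$ is measurable, symmetric and $0\le S\le\kappa\rho I$. Assume that
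\begin{enumerate}[a)]
\item $\sqrt\tau\,\|\dv\T_\tau\|_1\le\kappa\eps$ for $\tau_0/2\le\tau\le\tau_1$;
\item $\rho_{\tau_0}$ has mass at most $\eps$ outside a set of measure at most $v=\eps^{-2}\tau_0^{(d-m)/2}$.
\end{enumerate}
Then $\delta=\int\tr\T$ satisfies $\delta\le1+3L^{-1/4}$. If $m=1$, then $\delta\le1+CL^{-9/8}$.
\end{prop}

In the proof, constants depend only on $d,m,\kappa$, the parameter $L$ is large, and $\tau\in[\tau_0,\tau_1]$.

\subsection{Heat regularization}

Define
\[
A=\frac{\T_\tau}{\rho_\tau},\quad\Sigma=I-A,\quad a=\nabla\log\rho_\tau,\quad W=I+2\tau\nabla a,\quad F=\dv\T_\tau.
\]
Then $0\le\Sigma\le\kappa I$, $\int\rho_\tau\tr A=\delta$, $e^{-L}\le\rho_\tau\le C\tau^{-d/2}$, and
\begin{equation}\label{eq:A}
\partial_\tau A=\Delta A+2(a\cdot\nabla)A,\qquad Aa+\dv A=F/\rho_\tau.
\end{equation}
The matrix $2\tau W(x)$ is the covariance of the probability measure on $\R^d$ proportional to $e^{-|x-z|^2/4\tau}\rho(z)\,dz$. Hence $W\ge0$, which is the flat case of Hamilton's matrix Harnack inequality \cite{Ha}. We shall also use
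\begin{equation}\label{eq:aF}
\sqrt\tau\,|a|\le2L,\qquad\sqrt\tau\,\|F\|_1+\tau\|\nabla F\|_1\le C\eps.
\end{equation}
For the first bound, write $\rho_\tau=e^{\tau\Delta/2}\rho_{\tau/2}$ and split the convolution at distance $L\sqrt\tau$. This gives $\sqrt\tau|\nabla\rho_\tau|\le L\rho_\tau+Ce^{-L^2/4}\|\rho_{\tau/2}\|_\infty\le2L\rho_\tau$. The second follows from a), since $F=e^{\tau\Delta/2}\dv\T_{\tau/2}$.

\begin{lem}\label{lem:null}
For every Lipschitz field $B$ of symmetric matrices,
\[
\Big|\int\rho_\tau\,(BA):(I-W)\Big|\le C\tau\int\rho_\tau|\nabla A||\nabla B|+CL\eps\|B\|_\infty.
\]
\end{lem}

\begin{proof}
We sum over repeated indices. Differentiating the second identity in \eqref{eq:A},
\[
\partial_j(F_k/\rho_\tau)=A_{ik}\partial_ja_i+\rho_\tau^{-1}\partial_i(\rho_\tau\partial_jA_{ik}).
\]
Multiply by $\rho_\tau B_{jk}$ and integrate by parts to find
\[
\int\rho_\tau\,(BA):\nabla a=\int\rho_\tau\,\partial_iB_{jk}\,\partial_jA_{ik}+\int B_{jk}(\partial_jF_k-a_jF_k).
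\]
Now multiply by $2\tau$ and use \eqref{eq:aF}.
\end{proof}

\subsection{A monotonicity formula}

Let $\eta=L^{-1/4}$, $\gamma=1+\frac m2\in(m,2)$ and $\vartheta=\frac{\gamma-m}4$. The next lemma implies $\delta\le1+2\eta+L^{-3}$, hence the first assertion of Proposition \ref{prp:tensor}.

\begin{lem}\label{lem:mono}
If $e^{-\vartheta L}\le\tau\le\tau_1$, then $\int\rho_\tau(\tr A-1-2\eta)_+\le L^{-3}$.
\end{lem}

\begin{proof}
Set
\[
\lambda=\frac{L^{-7/8}}{4d},\qquad\psi=\tr A-1-2\eta+\frac{\eta|A|^2}{d\kappa^2},\qquad\phi=\psi_+^3,
\]
and
\begin{gather*}
\mathcal N=\int\rho_\tau^{1-\lambda}\phi,\qquad\mathcal I=\int\rho_\tau^{1-\lambda}\phi|a|^2,\\
\mathcal D=6\int\rho_\tau^{1-\lambda}\Big(\psi_+|\nabla\psi|^2+\frac\eta{d\kappa^2}\psi_+^2|\nabla A|^2\Big).
\end{gather*}
We have $\partial_\tau\rho_\tau^{1-\lambda}=\Delta\rho_\tau^{1-\lambda}+\lambda(1-\lambda)\rho_\tau^{1-\lambda}|a|^2$. Together with \eqref{eq:A} and the chain rule, this gives
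\begin{equation}\label{eq:N}
\mathcal N'=\lambda(1-\lambda)\mathcal I+2\lambda\int\rho_\tau^{1-\lambda}a\cdot\nabla\phi-\mathcal D.
\end{equation}
Since $\psi\le C$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
\int\rho_\tau^{1-\lambda}|a|\big(|\nabla\phi|+\sqrt\eta\,\phi|\nabla A|\big)\le C\sqrt{\mathcal I\mathcal D}.
\end{equation}

We next estimate $\mathcal I$. Fix $\zeta>0$ with $(1+\zeta)(d-2+2\zeta^2)\le d-\gamma$, and let
\[
\beta=\zeta\eta/d,\qquad B=(I+\beta^{-2}A^2)^{-1}.
\]
Then $0\le B\le I$, the operator norm of $AB$ is at most $\beta/2$, and $|\nabla B|\le|\nabla A|/\beta$. Where $\phi>0$ we have $\tr A>1+\eta$, because $|A|^2\le d\kappa^2$. As $A\le I$, two eigenvalues of $A$ exceed $\eta/d$ at such points, so that $\tr B\le d-2+2\zeta^2$. An integration by parts and the inequality $W\ge0$ give
\begin{align*}
(1-\lambda)\int\rho_\tau^{1-\lambda}\phi\,Ba\cdot a&=-\int\rho_\tau^{1-\lambda}\big(\phi\,B:\nabla a+a\cdot\dv(\phi B)\big)\\
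&\le\frac{d-2+2\zeta^2}{2\tau}\,\mathcal N+C\eta^{-3/2}\sqrt{\mathcal I\mathcal D}.
\end{align*}
On the other hand, by \eqref{eq:A},
\[
(I-B)a\cdot a=\beta^{-2}ABa\cdot Aa\le C\eta^{-1}|a|\big(|\nabla A|+|F|/\rho_\tau\big).
\]
Using \eqref{eq:aF}, \eqref{eq:CS} and $\rho_\tau^{-\lambda}\le e^{\lambda L}$, we arrive at
\[
(1-\lambda)\mathcal I\le\frac{d-2+2\zeta^2}{2\tau}\,\mathcal N+C\eta^{-3/2}\sqrt{\mathcal I\mathcal D}+\frac{CL\eps e^{\lambda L}}{\eta\tau}.
\]
Multiply this by $(1+\zeta)\lambda$ and add it to \eqref{eq:N}:
\[
\mathcal N'\le\frac{\lambda(d-\gamma)}{2\tau}\,\mathcal N+\Big(C\lambda\eta^{-3/2}\sqrt{\mathcal I\mathcal D}-\zeta\lambda(1-\lambda)\mathcal I-\mathcal D\Big)+\frac{CL\eps e^{\lambda L}}\tau.
\]
The bracket is nonpositive, since $\lambda\eta^{-3}\to0$ as $L\to\infty$. Consequently
\[
\mathcal N(\tau)\le(\tau/\tau_0)^{\lambda(d-\gamma)/2}\big(\mathcal N(\tau_0)+CL^2\eps e^{\lambda L}\big).
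\]
By b) and H\"older's inequality, $\mathcal N(\tau_0)\le C(v^\lambda+\eps^{1-\lambda})$. Since $v^\lambda\ge e^{-\lambda dL/2}=\eps^{1/8}$ and $e^{\lambda L}=\eps^{-1/(4d)}$, the last factor above is at most $Cv^\lambda$. For $\tau\ge e^{-\vartheta L}$ we conclude that
\[
\int\rho_\tau\phi\le C\tau^{-\lambda d/2}\mathcal N(\tau)\le C\big(\eps^{-2}\tau^{-\gamma/2}\tau_0^{(\gamma-m)/2}\big)^\lambda\le Ce^{-\lambda\vartheta L/2}=C\eps^{\vartheta/(8d)}.
\]
The lemma follows from $\psi\ge\tr A-1-2\eta$ and Jensen's inequality.
\end{proof}

\subsection{The case $m=1$}

\begin{proof}[End of the proof of Proposition \ref{prp:tensor}]
Let $m=1$. We may assume $\delta\ge1$. Define
\[
h=\int\rho_\tau\,\Sigma:W\ge0,\qquad\Phi=\int\rho_\tau|A|^2,\qquad q=2\tau\int\rho_\tau|\nabla A|^2.
\]
By \eqref{eq:A} we have $q=-\tau\Phi'$, and hence $\int_{\tau_0}^{\tau_1}q\,d\tau/\tau\le d\kappa^2$.

\emph{Step 1: an entropy bound.} The entropy $H=-\int\rho_\tau\log\rho_\tau$ satisfies
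\[
2\tau H'=-2\tau\int\rho_\tau\dv a=d-\int\rho_\tau\tr W.
\]
Lemma \ref{lem:null} with $B=I$ gives $\int\rho_\tau\tr W=\delta+h+O(L\eps)$. Thus $h\le d-1-2\tau H'+CL\eps$. The upper bound on $\rho_\tau$ implies $H(\tau_1)\ge\frac d2\log\tau_1-C$. By b) and Jensen's inequality, $H(\tau_0)\le(1-\eps)\log v+\log2\le\log v+C$. Integrating, we find
\begin{equation}\label{eq:h}
\int_{\tau_0}^{\tau_1}h\,\frac{d\tau}\tau\le(d-1)\log\frac{\tau_1}{\tau_0}+2\log v-d\log\tau_1+C=7L^{1/8}+C.
\end{equation}

\emph{Step 2: choice of a scale.} Apply Lemma \ref{lem:null} with $B=\Sigma$. As $\tr(\Sigma A)=\tr A-|A|^2$ and $-\kappa\Sigma\le\Sigma A\le\kappa\Sigma$, we get
\begin{equation}\label{eq:Phi}
|\Phi-\delta|\le C(h+q+L\eps).
\end{equation}
Divide $[e^{-\vartheta L},\tau_1]$ into three intervals of equal measure for $d\tau/\tau$. This measure is at least $\vartheta L/6$. Each outer interval contains a point where $h+q\le CL^{-7/8}$, and hence $|\Phi-\delta|\le CL^{-7/8}$. Since $q=-\tau\Phi'\ge0$, the integral of $q\,d\tau/\tau$ over the middle interval is at most $CL^{-7/8}$. Recalling \eqref{eq:h}, we can fix $\tau$ in the middle interval with
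\begin{equation}\label{eq:scale}
h\le CL^{-7/8},\qquad q\le CL^{-15/8}.
\end{equation}

\emph{Step 3: conclusion.} Let $\theta=12\eta$ and, for $x\in[1-\kappa,1]$,
\[
b(x)=(1-x)\min\{x+2dx^2/\theta,\ \theta\}.
\]
We claim that
\begin{equation}\label{eq:b}
\tr b(A)\ge\tr A-1\qquad\text{wherever }\tr A\le1+\theta/4.
\end{equation}
Call an eigenvalue $x$ of $A$ small if $x+2dx^2/\theta\le\theta$, and large otherwise. A small eigenvalue satisfies $|x|\le\theta$ and $b(x)\ge\max\{x,-\theta/(4d)\}$. A large one satisfies $b(x)=\theta(1-x)\ge0\ge x-1$. This proves \eqref{eq:b} if at most one eigenvalue is large. Otherwise, the sum of $1-x$ over the large eigenvalues is at least $2-\tr A-d\theta\ge\frac12$. Then $\tr b(A)\ge\theta/2-\theta/4\ge\tr A-1$, as claimed.

The function $b(x)/x$ is bounded by $C$ and has Lipschitz constant at most $C/\theta$. Let $B$ be this function evaluated at $A$. Lipschitz functions act on symmetric matrices with the same Lipschitz constant for the Frobenius norm, so $|\nabla B|\le C|\nabla A|/\theta$. Moreover $BA=b(A)\le\theta\Sigma$. Since $W\ge0$, Lemma \ref{lem:null} gives
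\[
\int\rho_\tau\tr b(A)\le\theta h+Cq/\theta+CL\eps.
\]
By Lemma \ref{lem:mono}, the set $\{\tr A>1+\theta/4\}=\{\tr A>1+3\eta\}$ carries a mass of $\rho_\tau$ at most $L^{-2}$. From \eqref{eq:b} and \eqref{eq:scale} we obtain
\[
\delta-1\le\theta h+Cq/\theta+CL^{-2}\le CL^{-9/8}.\qedhere
\]
\end{proof}

\section{Finite-Time Blow-up}\label{sec:blow}

We return to the notation of Section \ref{sec:prel}.

\subsection{The case $\sigma>\frac2d$}

Here $0<m<2$, and all the estimates hold at a fixed time.

\begin{lem}\label{lem:first}
Assume $K\le-c_0P$ for some $c_0>0$. With constants depending also on $c_0$, the following hold.
\begin{enumerate}[a)]
\item If $\Omega$ is bounded and star-shaped, then $\|f\|_2^2\gtrsim\omega$.
\item If $\Omega=\R^d$, then $\|f\|_2^2\gtrsim\omega^{2-m}$. The same is true on any bounded domain, provided that $m<1$ and $\omega$ is large enough.
\end{enumerate}
\end{lem}

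\begin{proof}
For a), take $X=x$ in \eqref{eq:poh}. This gives $\omega\lesssim-K\lesssim\sqrt\omega\,\|f\|_2$.

For b), let $R\ge1$. For $i=1,\dots,d$, choose a smooth $\chi_i:\R\to[0,1]$ that equals $1$ within distance $R\ell$ of $\{z_i:z\in\Gamma\}$, vanishes beyond distance $3R\ell$, and satisfies $|\chi_i'|\lesssim1/\ell$. Let $X_i(x)=\int_{-\infty}^{x_i}\chi_i$. Then $DX=I$ on $\{D<R\}$ and $|X|\lesssim R\ell\,\#\Gamma\lesssim R\omega^{(m-1)/2}$. Fix $R$ so large that the term $\omega e^{-R/2}$ in \eqref{eq:virial} is absorbed by $-K$. Since $\omega\gtrsim1$, we get
\[
\omega\lesssim\omega^{m/2}\|f\|_2+\frac{\|f\|_2^2}\omega+\omega^{(m-1)/2}\int_{\partial\Omega}|\partial_\nu u|^2.
\]
The last term is absent on $\R^d$. On a bounded domain, \eqref{eq:bdry} bounds it by $C\omega^{(m+1)/2}+C\omega^{m/2}\|f\|_2$, and $\omega^{(m+1)/2}$ is absorbed if $m<1$ and $\omega$ is large. In both cases $\|f\|_2\gtrsim\min\{\omega^{1-m/2},\omega\}\gtrsim\omega^{1-m/2}$.
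\end{proof}

\begin{lem}\label{lem:second}
Let $1\le m<2$ and $E\le0$. Suppose that $L=\log\omega$ is large enough and $\|f\|_2^2\le\omega L^2$. Then $m=1$ and $|E|\lesssim\omega L^{-9/8}$.
\end{lem}

\begin{proof}
Note that $d\ge2$. Let $Z=\frac\sigma{2\sigma+2}P\sim\omega$, and let $\Pi\varphi=\sum_{n\in\mathbb Z^d}\varphi(\cdot+n)$ denote periodization. We apply Proposition \ref{prp:tensor} to
\[
\rho=e^{-L}+\frac{1-e^{-L}}P\,\Pi\xi,\qquad S=\frac{1-e^{-L}}Z\,\Pi(\nabla u\otimes\nabla u).
\]
Here $\rho$ is a probability density, $0\le S\le\frac{2\sigma+2}\sigma\rho I$, and $\T=e^{-L}I+(1-e^{-L})Z^{-1}\Pi\T_u$.

To check a), let $\varphi$ be a periodic vector field with $|\varphi|\le1$, and take $X=e^{\tau\Delta}\varphi$ in \eqref{eq:poh}. We have $|D^jX|\lesssim\tau^{-j/2}$ for $j=0,1,2$. Using \eqref{eq:bdry} for the boundary term,
\[
\Big|\int_{\mathbb T^d}\varphi\cdot\dv\T_\tau\Big|\le\frac1Z\Big|\int\T_u:DX\Big|\lesssim L+\frac L{\sqrt{\omega\tau}}+\frac1{\sqrt\omega\,\tau}.
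\]
By \eqref{eq:param}, the right-hand side is $O(\eps/\sqrt\tau)$ for $\tau_0/2\le\tau\le\tau_1$. So a) holds for some $\kappa=\kappa(d,\sigma,\Omega,M)$.

To check b), note that $\sqrt{\tau_0}=\ell/\eps$. By \eqref{eq:tail}, $\rho$ has mass at most $\eps/2$ outside the image of $\{D<L/\eps\}$ in $\mathbb T^d$. The heat kernel at time $\tau_0$ has mass at most $Ce^{-L^2/8}$ beyond distance $L\sqrt{\tau_0}$. Hence $\rho_{\tau_0}$ has mass at most $\eps$ outside the image of $\{D<2L/\eps\}$. This set has measure at most
\[
C\omega^{m/2}L^d\tau_0^{d/2}=CL^d\eps^{-m}\tau_0^{(d-m)/2}\le v,
\]
because $m<2$. Finally, \eqref{eq:K} gives
\[
\delta=de^{-L}+(1-e^{-L})\Big(m+\frac{2|E|}Z\Big)\ge m+\frac{|E|}Z,
\]
and both conclusions follow from Proposition \ref{prp:tensor}.
\end{proof}

\begin{prop}\label{prp:super}
Let $0<m<2$. If $m=1$, assume that $\Omega$ is $\R^d$ or star-shaped. There exists $E_*\ge2$ such that
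\begin{equation}\label{eq:grad}
\|f\|_2^2\gtrsim|E|(\log|E|)^{9/8}\qquad\text{whenever }E\le-E_*.
\end{equation}
Consequently, a solution with $E[u(t)]\le-E_*$ for some $t$ has $T_{max}<\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:K} we have $K\le-\frac{m\sigma}{2\sigma+2}P$. By \eqref{eq:size}, if $E_*$ is large, then $\omega\gtrsim|E|$ is large and $L=\log\omega\ge\frac12\log|E|$. If $m<1$, Lemma \ref{lem:first} gives \eqref{eq:grad}. If $m\ge1$ and $\|f\|_2^2>\omega L^2$, then \eqref{eq:grad} is clear. In the remaining case, Lemma \ref{lem:second} gives $m=1$ and $\omega\gtrsim|E|L^{9/8}$, while Lemma \ref{lem:first} gives $\|f\|_2^2\gtrsim\omega$. This proves \eqref{eq:grad}. By \eqref{eq:diss}, the function $y=-E[u(\cdot)]$ then satisfies $y'\gtrsim y(\log y)^{9/8}$, so it cannot exist for all times.
\end{proof}

\subsection{The case $\sigma=\frac2d$}

In this subsection $m=0$, the set $\Omega$ is $\R^d$ or convex, and $y=-E>0$. Then $K=-2y$, $y\lesssim\omega$, and $\#\Gamma\le k$ for some $k=k(d,M)$. We write $\Lambda=\log(2+\omega/y)$.

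\begin{lem}\label{lem:cluster}
There exists $C_0\ge2$ with the following property. Let $R\ge1$ and let $Y\subset\Omega$ be a finite set. Suppose that every point of $\Gamma$ lies within distance $R\ell$ of $Y$, and that the points of $Y$ have mutual distances at least $4(R+C_0\Lambda)\ell$. Then $\|f\|_2\gtrsim y/R$. Moreover, we always have $\|f\|_2\gtrsim y/\Lambda$.
\end{lem}

\begin{proof}
Let $R'=C_0\Lambda$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
X(x)=\sum_{z\in Y}(x-z)\,\chi\Big(\frac{|x-z|}{(R+R')\ell}\Big).
\]
At most one term is nonzero at each point. We have $DX=I$ on $\{D<R'\}$, and $X\cdot\nu\ge0$ on $\partial\Omega$ by convexity. Also $|X|\le2\ell(R+\min\{D,R'\})$, and \eqref{eq:tail} yields
\[
\int\min\{D,R'\}^2\xi=\int_0^{R'}2s\int_{\{D\ge s\}}\xi\,dx\,ds\lesssim\omega+(R')^2\frac{\|f\|_2^2}\omega.
\]
Therefore $\||X|\nabla u\|_2\lesssim R+R'\|f\|_2/\omega$. By \eqref{eq:virial},
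\[
2y\le C\Big(R\|f\|_2+R'\frac{\|f\|_2^2}\omega+\omega e^{-R'/2}\Big),
\]
with $C$ independent of $C_0$. As $\omega e^{-R'/2}\le2^{1-C_0/2}y$, we can fix $C_0$ so that the last term is absorbed. Then either $\|f\|_2\gtrsim y/R$, or $\|f\|_2^2\gtrsim y\omega/\Lambda\gtrsim y^2$. This proves the first claim.

For the second, start from $Y=\Gamma$ and $R=C_0\Lambda$. As long as two points of $Y$ are closer than $8R\ell$, delete one of them and replace $R$ with $9R$. After at most $k$ steps the hypotheses of the first claim hold, with $R\le9^kC_0\Lambda$.
\end{proof}

The second bound is not enough, because $\omega$ might grow much faster than $y$. To exclude this, we track the set $\Gamma$.

\begin{lem}\label{lem:track}
There exists $\eta_0>0$ with the following property. If $u$ and $\tilde u$ have mass $M$, negative energy, and $\|u-\tilde u\|_2\le\eta_0$, then $\ell\sim\tilde\ell$. If moreover $\|\tilde f\|_2\le\eta_0\tilde\omega$, then every point of $\Gamma$ lies within distance $C\ell$ of $\tilde\Gamma$.
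\end{lem}

\begin{proof}
Let $\mathcal C$ be active for $u$. By Lemma \ref{lem:tail}, $\|u\|_{L^2(\mathcal C)}\ge2c_1$ for some constant $c_1>0$. If $\eta_0\le c_1$, H\"older's inequality gives
\[
c_1^2\le\int_{\mathcal C}\tilde u^2\le|\mathcal C|^{\frac\sigma{\sigma+1}}\tilde P^{\frac1{\sigma+1}}\lesssim(\tilde\omega/\omega)^{\frac1{\sigma+1}}.
\]
By symmetry, $\omega\sim\tilde\omega$. Under the additional assumption, \eqref{eq:tail} gives $\int_{\{\tilde D\ge R\}}\tilde u^2\le C(e^{-R/2}+\eta_0^2)<c_1^2$, for suitable constants $R$ and $\eta_0$. So $\mathcal C$ meets $\{\tilde D<R\}$.
\end{proof}

\begin{prop}\label{prp:critical}
If $E[u_0]<0$, then $T_{max}<\infty$.
\end{prop}

\begin{proof}
After a shift in time, we may assume that $u$ has the regularity of Proposition \ref{prp:lwp} up to $t=0$. In this proof constants may also depend on $u_0$. Let $\Theta(t)=\log(y(t)/y(0))$, which is increasing. We claim that
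\begin{equation}\label{eq:claim}
\log\omega(t)\le C(1+\Theta(t))^2\qquad\text{for }0\le t<T_{max}.
\end{equation}
Granted this, Lemma \ref{lem:cluster} gives $\Theta'=\|f\|_2^2/y\gtrsim y/\Lambda^2\gtrsim e^\Theta(1+\Theta)^{-4}$, and thus $T_{max}<\infty$.

Let $n$ be a large integer, so that in particular $\omega(0)<4^n$. Suppose that $\omega$ reaches the value $4^{2n}$, for the first time at $t_*$, and put $\Theta_*=\Theta(t_*)$. To prove \eqref{eq:claim} it suffices to show that $\Theta_*\gtrsim\sqrt n$. We may therefore assume $\Theta_*\le\sqrt n$.

\emph{Step 1: arc length.} For $n\le j\le2n$, let $t_j$ be the last time in $[0,t_*]$ at which $\omega=4^j$. Since $f\ne0$ by Lemma \ref{lem:cluster}, we can parametrize $u$ on $[t_n,t_*]$ by its arc length $s\in[0,s_*]$ in $L^2$. Let $s_j$ correspond to $t_j$. Then
\[
\frac{dy}{ds}=\|f\|_2,\qquad\Lambda\lesssim n,\qquad\ell\le2^{-j}\ \text{ on }[s_j,s_*].
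\]
Lemma \ref{lem:cluster} gives $d\Theta/ds\gtrsim1/n$. By Lemma \ref{lem:track}, $\log\ell$ varies by at most $C$ on any interval of length $\eta_0$. Hence
\begin{equation}\label{eq:length}
n\lesssim s_*\lesssim n\Theta_*.
\end{equation}

\emph{Step 2: the final configuration.} The set of $s$ at which $\|f\|_2>\eta_0\omega$ has measure at most
\[
\frac{y(t_*)}{\eta_04^n}\le\frac{y(0)e^{\sqrt n}}{\eta_04^n}<\frac{\eta_0}2.
\]
So we can choose $0=r_0<r_1<\dots<r_N\le s_*$ such that $\eta_0/2\le r_{i+1}-r_i\le\eta_0$, $s_*-r_N<\eta_0$, and $\|f\|_2\le\eta_0\omega$ at $r_1,\dots,r_N$. Let $\Gamma_*=\Gamma(r_N)$. For $s\le r_N$, we apply Lemma \ref{lem:track} successively along the points $r_i\ge s$, and use $\ell(r_i)\lesssim\int_{r_i}^{r_{i+1}}\ell$. We obtain
\begin{equation}\label{eq:near}
\dist(z,\Gamma_*)\lesssim\ell(s)+\int_s^{s_*}\ell\qquad\text{for all }z\in\Gamma(s).
\end{equation}

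\emph{Step 3: good scales.} Let $R_j=1+2^j\int_{s_j}^{s_*}\ell$. If $s\ge s_j$, then $2^j\le1/\ell(s)$. Summing a geometric series,
\[
\sum_{j=n}^{2n}R_j\le n+1+2s_*\lesssim s_*.
\]
Thus, with $R=Cs_*/n$ and $C$ large, we have $R_j\le R$ for at least $n/2$ indices $j$. By \eqref{eq:length}, $1\le R\lesssim\sqrt n$. Among these indices we discard those with $s_j+\eta_0>r_N$. There are $O(1)$ of them, since $s_*-s_j\le2\eta_0$ forces $2n-j\le C$. We also discard the $O(k^2\log n)$ indices for which two points of $\Gamma_*$ have distance in $(2^{-j},n^22^{-j})$. At least $n/4$ indices remain.

Let $j$ be one of them and let $s\in I_j=[s_j,s_j+\eta_0]$, so that $\ell(s)\sim2^{-j}$. Let $Y$ be a maximal subset of $\Gamma_*$ with mutual distances larger than $2^{-j}$. By \eqref{eq:near}, every point of $\Gamma(s)$ lies within distance $CR\ell(s)$ of $Y$. The mutual distances in $Y$ are at least $n^22^{-j}\ge4(CR+C_0\Lambda)\ell(s)$. Lemma \ref{lem:cluster} now gives $d\Theta/ds\gtrsim1/R$ on $I_j$. The intervals $I_j$ have bounded overlap, because $\ell\sim2^{-j}$ on $I_j$. Using \eqref{eq:length} again,
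\[
\Theta_*\gtrsim\frac nR\gtrsim\frac{n^2}{s_*}\gtrsim\frac n{\Theta_*},
\]
which proves the claim.
\end{proof}

\subsection{The energy at the blow-up time}

The next result needs no geometric assumption on $\Omega$. We use maximal regularity for the Dirichlet heat equation, see \cite[Appendix E]{QuSo}: if $z_t-\Delta z=G$ on a bounded time interval, with zero initial datum, then $\|z_t\|_{L^\beta_tL^r_x}\le C\|G\|_{L^\beta_tL^r_x}$ for $1<\beta,r<\infty$.

\begin{prop}\label{prp:energy}
If $T_{max}<\infty$, then $E[u(t)]\to-\infty$ as $t\to T_{max}$.
\end{prop}

\begin{proof}
Write $T=T_{max}$ and $p=2\sigma+1$, and suppose that $E$ stays bounded. Constants may depend on $u$. By \eqref{eq:diss}, $u_t\in L^2(0,T;L^2)$, so $u(t)$ converges in $L^2$ to a nonzero function as $t\to T$. Furthermore,
\[
\|\nabla u\|_2^2=\frac P{\sigma+1}+2E,\qquad\omega M=\frac{\sigma P}{\sigma+1}-2E.
\]
Hence there are $t_0\in(0,T)$ and $\varphi\in C_c^\infty(\Omega)$ such that, on $[t_0,T)$, we have $(u,\varphi)\ge1$ and $1\le\omega\sim P\sim\|\nabla u\|_2^2$, these quantities tending to infinity. Testing \eqref{eq:heat} with $\varphi$ gives $\omega\lesssim1+\|u_t\|_2+P^{p/(p+1)}$. Therefore $P\in L^2(t_0,T)$.

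The factor $J(t)=\exp\int_{t_0}^t\omega$ is then bounded. The function $z=Ju-e^{(t-t_0)\Delta}u(t_0)$ solves $z_t-\Delta z=J|u|^{p-1}u$ with $z(t_0)=0$. Since $u(t_0)\in H^2\cap H^1_0$ and $((Ju)_t,u)=J\omega M$, we have
\begin{equation}\label{eq:z}
z_t\in L^2(t_0,T;L^2),\qquad P\lesssim1+|(z_t,u)|.
\end{equation}

Assume that $P\in L^q(t_0,T)$ for some $q\ge2$. For $k\ge1$, the function $g_k=\|(|u|-k)_+\|_2$ satisfies $g_k^2\le k^{1-p}P$ and $|g_k'|\le\|u_t\|_2$. Thus
\[
\sup_{[t_0,T)}g_k^{q+1}\le g_k(t_0)^{q+1}+(q+1)\|g_k^q\|_{L^2_t}\|u_t\|_{L^2_tL^2_x}\lesssim k^{-(p-1)q/2}.
\]
It follows that $|\{|u|>2k\}|\lesssim k^{-\lambda_q}$, with $\lambda_q=2+\frac{(p-1)q}{q+1}$. So $u$ is bounded in $L^\lambda$ for $2<\lambda<\lambda_q$. For such $\lambda$, set
\[
\theta=\frac{(p+1)(\lambda-2)}{(p-1)\lambda}\in(0,1),\qquad\tilde q=\frac2{1-\theta}\Big(1-\frac{\theta p}{p+1}\Big),\qquad\beta=\frac{(p+1)\tilde q}p.
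\]
By \eqref{eq:z} and interpolation, $P\lesssim1+\|z_t\|_{(p+1)/p}^\theta\|z_t\|_2^{1-\theta}$. Since $\frac1{\tilde q}=\frac\theta\beta+\frac{1-\theta}2$, H\"older's inequality and maximal regularity give, uniformly in $T'<T$,
\[
\|P\|_{L^{\tilde q}(t_0,T')}\lesssim1+\|z_t\|_{L^\beta(t_0,T';L^{(p+1)/p})}^\theta\lesssim1+\|P\|_{L^{\tilde q}(t_0,T')}^{\theta p/(p+1)}.
\]
Hence $P\in L^{\tilde q}(t_0,T)$. As $\lambda\to\lambda_q$ we have $\tilde q\to q+2$, so that $P\in L^{q+1}(t_0,T)$.

By induction, $u$ is bounded in $L^\lambda$ for every $\lambda\in(2,p+1)$. We can take $\lambda>d\sigma$, because $d\sigma<p+1$. The Gagliardo--Nirenberg inequality then gives $P\lesssim\|\nabla u\|_2^{\,c}$ with $c<2$. This contradicts $P\sim\|\nabla u\|_2^2\to\infty$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:domain}]
Theorem \ref{thm:domain} follows from Propositions \ref{prp:super} and \ref{prp:energy}, as $(d-1)\sigma\ne2$ means $m\ne1$.

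In Theorem \ref{thm:main}, (i) implies (iii) by Proposition \ref{prp:energy}, and (iii) clearly implies (ii). Assume (ii). If $m=0$, then (i) is Proposition \ref{prp:critical}. If $m>0$, then \eqref{eq:K}, Lemma \ref{lem:first} and $\omega\gtrsim1$ give $\frac d{dt}E\le-c<0$ at all later times. A global solution would therefore reach the level $-E_*$, contradicting Proposition \ref{prp:super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
We use the trapping argument of \cite{HoRo}, as in \cite[Section 3.4]{ACS}. Let
\[
G_Q=\|\nabla Q\|_2^2\big(\|Q\|_2^2/M\big)^\alpha,\qquad E_Q=E[Q]\big(\|Q\|_2^2/M\big)^\alpha=\frac{d\sigma-2}{2d\sigma}G_Q,
\]
where the last equality is Pohozaev's identity for $Q$. The rescalings of $Q$ are optimal in the Gagliardo--Nirenberg inequality \cite{We}. Hence every function of mass $M$ whose gradient has squared norm $G_Q$ has energy at least $E_Q$. By assumption, $E[u(t)]\le(1-\epsilon)E_Q$ for some $\epsilon\in(0,1)$. So $\|\nabla u(t)\|_2^2-G_Q$ never vanishes.

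If it is negative, then $u$ is bounded in $H^1$, and thus global. If it is positive, \eqref{eq:K} gives $-K\ge\epsilon\frac{d\sigma-2}2\|\nabla u\|_2^2$. Since $\frac{d\sigma}{2\sigma+2}P=\|\nabla u\|_2^2-K$, we get $K\le-c_0P$ with $c_0>0$ independent of time. By Lemma \ref{lem:first}, $\frac d{dt}E\le-c<0$. A global solution would then acquire negative energy, which Theorem \ref{thm:main} forbids.
\end{proof}

\begin{remark}\label{rem:annulus}
Theorem \ref{thm:main} fails on an annulus if $d\ge2$ and $\sigma<2$. Indeed, radial functions on an annulus satisfy the one-dimensional inequality $P\le C\|\nabla u\|_2^\sigma\|u\|_2^{\sigma+2}$. So all radial solutions are global, although $E[a\varphi]<0$ for any $\varphi\ne0$ and $a$ large. We do not know whether Theorem \ref{thm:domain} holds on every bounded domain for the two powers $\sigma=\frac2d$ and $\sigma=\frac2{d-1}$.
\end{remark}

\end{document}
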